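\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newenvironment{proof}{\par\noindent{\bf[Proof]}}%
                      {$\blacksquare$\par\vspace{0.5\baselineskip}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}%
  {\baselineskip}{-0.2\parindent}{\normalfont\normalsize\bfseries}}
\makeatother

\title{Regular characters of $GL_n(O)$ and\\
       class functions on the stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
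\maketitle

\section{Introduction}
\label{sec:introduction}

Throughout, $F$ is a non-Archimedean local field with ring of integers
$O$ and maximal ideal $\pp=\varpi O$. We write $O_i=O/\pp^i$. The
residue field $\FF=O_1$ has $q$ elements and characteristic $p$, and a
bar means reduction modulo $\pp$. We choose an additive character
$\tau$ of $F$ which is trivial on $O$ but not on $\pp^{-1}$. It gives
the non-trivial character
$\widehat\tau(\overline x)=\tau(\varpi^{-1}x)$ of $\FF$.

The continuous irreducible complex representations of $GL_n(O)$ come
from the finite quotients $G_r=GL_n(O_r)$. Green \cite{Green} found
the characters of $G_1$. For $r>1$ no complete list is expected (see
the survey \cite{Stasinski}), but Clifford theory gives access to a
large family, the regular characters. It does so in the following way.

Fix $r>1$, and put $l=\lceil r/2\rceil$ and $l'=r-l$. We write $K_i$
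for the kernel of $G_r\to G_i$, and we use the same letter for an
element of $G_r$ and for a matrix in $GL_n(O)$ representing it. The
group $K_l$ is commutative, and its characters are
$$
 \psi_\beta(1_n+x)=\tau\left(\varpi^{-r}\tr(\beta x)\right)
 \qquad(x\in\varpi^lM_n(O)),
$$
where $\beta$ runs through $M_n(O)$ modulo $\pp^{l'}$. As
$\psi_\beta(g^{-1}ug)=\psi_{g\beta g^{-1}}(u)$, the stabilizer of
$\psi_\beta$ is
$$
 H=\{g\in G_r\mid g\beta g^{-1}\equiv\beta\pmod{\pp^{l'}}\}.
$$
For a group $J$ between $K_l$ and $G_r$, let $\Irr(J\mid\psi_\beta)$
be the set of isomorphism classes of irreducible representations of
$J$ which contain $\psi_\beta$. If $J\subset H$, then $K_l$ acts in
such a representation by the scalars $\psi_\beta$, because the
$\psi_\beta$-eigenspace is non-zero and $J$-stable. The Clifford
correspondence \cite[Th.~6.11]{Isaacs} is the bijection
\begin{equation}
 \Irr(H\mid\psi_\beta)\to\Irr(G_r\mid\psi_\beta),\qquad
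 \sigma\mapsto\Ind_H^{G_r}\sigma.
\label{eq:clifford}
\end{equation}
The elements of $\Irr(G_r\mid\psi_\beta)$ are called regular when
$\overline\beta$ is regular, which means that its minimal polynomial
has degree $n$. In that case $H=\cC K_{l'}$, where $\cC$ is the
commutative group of units of the $O_r$-algebra generated by $\beta$
modulo $\pp^r$.

For even $r$ the regular characters were constructed by Shintani
\cite{Shintani} and Hill \cite{Hill}. For odd $r=2l-1$ the set
$\Irr(K_{l-1}\mid\psi_\beta)$ is easily listed: it consists of
representations $\pi_\psi$ of Heisenberg type, indexed by a set
$Y(\psi_\beta)$ of linear characters. The difficulty is to extend
$\pi_\psi$ to $H$. Takase \cite[Th.~3.2.2]{Takase2016} parametrized
$\Irr(G_r\mid\psi_\beta)$ under the hypothesis that the obstruction, a
Schur multiplier $c(\psi)\in H^2(\cC,\CC^\times)$, vanishes. By means
of the Weil representation he verified the hypothesis when $p>2$ and
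the characteristic polynomial of $\overline\beta$ is separable, and
when $p>7$ and $\overline\beta$ is split with Jordan blocks of size at
most $4$ \cite[Th.~5.2.1, Th.~5.3.1]{Takase2016}.

Two more general proofs followed. Krakovski, Onn and Singla
\cite[Th.~3.1]{KOS} treat $p>2$, building on work of Jaikin-Zapirain
\cite[\S7]{Jaikin} on $SL_2$. They use the truncated logarithm to
adapt $\beta$ to $\pi_\psi$, find a maximal isotropic subspace stable
under the Sylow $p$-subgroup of the centralizer, and conclude by a
criterion which tests extendability one prime at a time. Stasinski and
Stevens \cite[Cor.~5.1]{SS} treat every $p$. They describe a Sylow
$p$-subgroup of $H$ through the filtration of a parahoric subgroup
attached to $\overline\beta$, and compare two Heisenberg lifts, one of
which belongs to a form that may be degenerate.

Here we give a short proof that $c(\psi)$ always vanishes
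(Theorem \ref{th:multiplier}), and hence of Takase's parametrization
with no hypothesis (Theorem \ref{th:main}). In this generality the
result is due to Stasinski and Stevens; our contribution is the proof.
It needs no Weil representation, logarithm, isotropic subspace,
parahoric subgroup or Sylow subgroup, and it does not distinguish cases
according to $p$ or to the Jordan form of $\overline\beta$.

The idea is to restrict rather than to extend: we show that every
$\sigma\in\Irr(H\mid\psi_\beta)$ stays irreducible on $K_{l-1}$
(Theorem \ref{th:restriction}). Consider a function on $H$ which
transforms under $K_l$ by $\psi_\beta$ and is invariant under
conjugation by $K_{l-1}$. One commutator calculation shows that each
point of its support commutes modulo $\pp^l$ with some matrix
$\alpha\equiv\beta\pmod{\pp^{l-1}}$. The centralizer of $\alpha$ is
commutative and maps onto $H/K_{l-1}$, so the function is invariant
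under conjugation by all of $H$ (Proposition \ref{prop:key}). Applied
to the matrix coefficients of $\sigma$, this gives the irreducibility.

Two ingredients of this argument have precedents. The use of
commutators to force a function to vanish is classical in Clifford
theory; it underlies the good conjugacy classes of Gallagher
\cite{Gallagher}. The freedom to move $\beta$ within its class modulo
$\pp^{l-1}$ is exploited in \cite{KOS}. There the new matrix is chosen
to fit a representation, whereas we choose it to fit an element of the
group.

In the rest of the paper $r=2l-1\geq3$ and $\overline\beta$ is regular.
The characteristics of $F$ and of $\FF$ are unrestricted. Apart from
\eqref{eq:clifford}, we take for granted only linear algebra and the
first facts on representations of finite groups.

\section{Remarks on centralizers of matrices}
\label{sec:centralizers}

This section records two standard facts, with their proofs.

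\subsection{}
For $\alpha\in M_n(O)$, let $\cC_\alpha\subset G_r$ be the group of
units of the $O_r$-algebra generated by $\alpha$ modulo $\pp^r$. It is
commutative, and $\cC=\cC_\beta$. The first fact is the known
description of the centralizer of a regular matrix (see
\cite[\S3]{Hill}).

\begin{prop}\rm\label{prop:centralizer}
Suppose that $\overline\alpha$ is regular, and let $1\leq i\leq r$. A
matrix $X\in M_n(O)$ which commutes with $\alpha$ modulo $\pp^i$ is
congruent modulo $\pp^i$ to an element of $O[\alpha]$. An element of
$G_r$ commutes with $\alpha$ modulo $\pp^i$ if and only if it lies in
$\cC_\alpha K_i$.
\end{prop}
\begin{proof}
Lift a cyclic vector of $\overline\alpha$ to $v\in O^n$. Then
$v,\alpha v,\dots,\alpha^{n-1}v$ is a basis of $O^n$, so
$Xv=P(\alpha)v$ for some $P\in O[t]$. Modulo $\pp^i$ the matrix
$X-P(\alpha)$ commutes with $\alpha$ and kills $v$, so it kills the
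whole basis. If $X$ is invertible, then $P(\alpha)$ defines an element
of the finite group $G_r$. Its inverse is one of its powers, so it lies
in $\cC_\alpha$, and $X\in\cC_\alpha K_i$. The converse is clear.
\end{proof}

Since $l\geq2$, a matrix congruent to $\beta$ modulo $\pp^{l-1}$ has
regular reduction. So the case $i=l-1$ gives
\begin{equation}
 H=K_{l-1}\cC_\alpha
 \quad\text{for every $\alpha\equiv\beta\pmod{\pp^{l-1}}$}.
\label{eq:stabilizer}
\end{equation}

\subsection{}
The second fact needs no regularity.

\begin{prop}\rm\label{prop:trace}
Let $g\in GL_n(\FF)$ and $D\in M_n(\FF)$. Suppose that
$\widehat\tau(\tr(DY))=1$ for all $Y\in M_n(\FF)$ commuting with $g$.
Then $D=Z-gZg^{-1}$ for some $Z\in M_n(\FF)$.
\end{prop}
\begin{proof}
Let $I$ be the image of the linear map $Z\mapsto Z-gZg^{-1}$. The
identity
$$
 \tr\left((Z-gZg^{-1})Y\right)=\tr\left(Z(Y-g^{-1}Yg)\right)
$$
shows that the orthogonal complement $I^\perp$ for the non-degenerate
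trace form is the centralizer of $g$. Thus $\widehat\tau$ is trivial on
the $\FF$-subspace $\tr(DI^\perp)$ of $\FF$, which must then be $0$.
Hence $D\in I^{\perp\perp}=I$.
\end{proof}

\section{Class functions on the stabilizer}
\label{sec:class-functions}

We now come to the two steps which carry the proof.

\subsection{}
Let $f$ be a complex valued function on $H$ such that
\begin{equation}
 f(kgk^{-1})=f(g),\qquad f(gu)=\psi_\beta(u)f(g)
\label{eq:condition}
\end{equation}
for all $g\in H$, $k\in K_{l-1}$ and $u\in K_l$.

\begin{prop}\rm\label{prop:key}
If $f(g)\neq0$, then $g\in\cC_\alpha K_l$ for some $\alpha\in M_n(O)$
with $\alpha\equiv\beta\pmod{\pp^{l-1}}$. Moreover $f$ is a class
function on $H$.
\end{prop}
\begin{proof}
Suppose that $f(g)\neq0$. As $g\in H$, we can write
$$
 g\beta g^{-1}=\beta+\varpi^{l-1}D,\qquad D\in M_n(O).
$$
Let $Y\in M_n(O)$ commute with $g$ modulo $\pp$, and put
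$k=1_n+\varpi^{l-1}Y$ and $u=g^{-1}kgk^{-1}$. Since
$g^{-1}Yg-Y\equiv0\pmod{\pp}$ and
$k^{-1}\equiv1_n\pmod{\pp^{l-1}}$, we have
\begin{align*}
 u&=1_n+\varpi^{l-1}(g^{-1}Yg-Y)k^{-1}\\
  &\equiv1_n+\varpi^{l-1}(g^{-1}Yg-Y)\pmod{\pp^{2l-1}}.
\end{align*}
Therefore $u\in K_l$, and
$$
 \psi_\beta(u)
 =\tau\left(\varpi^{-l}\tr\left((g\beta g^{-1}-\beta)Y\right)\right)
 =\widehat\tau\left(\tr(\overline D\,\overline Y)\right).
$$
This number is $1$, because
$f(g)=f(kgk^{-1})=f(gu)=\psi_\beta(u)f(g)$. By Proposition
\ref{prop:trace} there is a $Z\in M_n(O)$ with
$D\equiv Z-gZg^{-1}\pmod{\pp}$. For $\alpha=\beta+\varpi^{l-1}Z$ we
obtain
$$
 g\alpha g^{-1}=\beta+\varpi^{l-1}(D+gZg^{-1})
 \equiv\alpha\pmod{\pp^l}.
$$
Proposition \ref{prop:centralizer} now gives $g=\varepsilon w$ with
$\varepsilon\in\cC_\alpha$ and $w\in K_l$, which is the first
assertion.

By \eqref{eq:stabilizer}, any $h\in H$ is a product $h=k'\eta$ with
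$k'\in K_{l-1}$ and $\eta\in\cC_\alpha$. The element $\eta$ commutes
with $\varepsilon$ and fixes $\psi_\beta$, so
$$
 f(hgh^{-1})=f(\eta g\eta^{-1})
 =f(\varepsilon\cdot\eta w\eta^{-1})
 =\psi_\beta(w)f(\varepsilon)=f(g).
$$
Thus on each conjugacy class of $H$ the function $f$ is either
identically zero or equal to a non-zero constant.
\end{proof}

\subsection{}
We apply this to matrix coefficients. The trace of an operator on a
complex vector space is written $\Tr$.

\begin{thm}\label{th:restriction}
Every $\sigma\in\Irr(H\mid\psi_\beta)$ is irreducible on $K_{l-1}$.
Every $\pi\in\Irr(K_{l-1}\mid\psi_\beta)$ extends to $H$.
\end{thm}
\begin{proof}
Let $V$ be the space of $\sigma$, and let $T\in\End_\CC(V)$ commute
with $\sigma(K_{l-1})$. The function $f(g)=\Tr(T\sigma(g))$ satisfies
\eqref{eq:condition}. By Proposition \ref{prop:key},
$$
 \Tr\left(\sigma(h)^{-1}T\sigma(h)\,\sigma(g)\right)
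 =f(hgh^{-1})=f(g)=\Tr\left(T\sigma(g)\right)
$$
for all $g,h\in H$. The operators $\sigma(g)$ span $\End_\CC(V)$, since
$\sigma$ is irreducible. Hence $\sigma(h)^{-1}T\sigma(h)=T$ for all
$h\in H$, and $T$ is a scalar by Schur's lemma. So $\sigma|_{K_{l-1}}$
is irreducible.

Given $\pi$, take for $\sigma$ an irreducible constituent of
$\Ind_{K_{l-1}}^H\pi$. By Frobenius reciprocity $\sigma|_{K_{l-1}}$
contains $\pi$. In particular $\sigma\in\Irr(H\mid\psi_\beta)$, so this
restriction is irreducible and is isomorphic to $\pi$.
\end{proof}

\section{Parametrization of the regular characters}
\label{sec:parametrization}

It remains to translate Theorem \ref{th:restriction} into the terms of
\cite{Takase2016}.

\subsection{}
Put
$$
 N=\{1_n+\varpi^{l-1}X\in K_{l-1}\mid
     \overline X\in\FF[\overline\beta]\}.
$$
This subgroup, called $K_{l-1}(\FF[\overline\beta])$ in
\cite{Takase2016}, contains $K_l$. Let $Y(\psi_\beta)$ be the set of
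homomorphisms $N\to\CC^\times$ which extend $\psi_\beta$. The next
proposition is the usual Heisenberg lift (compare
\cite[Prop.~8.3.3]{BF}).

\begin{prop}\rm\label{prop:heisenberg}
For each $\psi\in Y(\psi_\beta)$ there is a unique irreducible
representation $\pi_\psi$ of $K_{l-1}$ containing $\psi$, up to
isomorphism. The map $\psi\mapsto\pi_\psi$ is a bijection of
$Y(\psi_\beta)$ onto $\Irr(K_{l-1}\mid\psi_\beta)$.
\end{prop}
\begin{proof}
Take $\pi\in\Irr(K_{l-1}\mid\psi_\beta)$. For $x=1_n+\varpi^{l-1}X$ and
$y=1_n+\varpi^{l-1}Y$, the commutator $xyx^{-1}y^{-1}$ is the element
$1_n+\varpi^{2l-2}(XY-YX)$ of $K_l$. Hence
$$
 \pi(x)=\widehat\tau\left(\tr\left(
   (\overline\beta\,\overline X-\overline X\,\overline\beta)
   \overline Y\right)\right)\cdot\pi(y)\pi(x)\pi(y)^{-1}.
$$
If $x\in N$, the scalar factor is $1$ for every $y$, so $\pi(x)$ is a
scalar by Schur's lemma. Thus $N$ acts by some $\psi\in Y(\psi_\beta)$.
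If $x\notin N$, then $\overline X$ does not commute with
$\overline\beta$ by Proposition \ref{prop:centralizer}. The factor is
then different from $1$ for some $y$, and $\Tr\pi(x)=0$. So the
character of $\pi$ is $\dim\pi$ times the extension of $\psi$ by zero.
Distinct irreducible characters are not proportional, so $\psi$
determines $\pi$. Finally, every $\psi\in Y(\psi_\beta)$ occurs, as one
sees by taking an irreducible constituent of $\Ind_N^{K_{l-1}}\psi$.
\end{proof}

\subsection{}
By Theorem \ref{th:restriction}, each $\pi_\psi$ has an extension to
$H=\cC K_{l-1}$. We fix one and call it $\widetilde\pi_\psi$.

The Schur multiplier $c(\psi)$ of \cite[\S3.2]{Takase2016} is obtained
by choosing, for $\varepsilon\in\cC$, invertible operators
$U(\varepsilon)$ with
$$
 \pi_\psi(\varepsilon k\varepsilon^{-1})
 =U(\varepsilon)\pi_\psi(k)U(\varepsilon)^{-1}
 \qquad(k\in K_{l-1}).
$$
It is the class of the cocycle $c_U$ given by
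$U(\varepsilon)U(\eta)=c_U(\varepsilon,\eta)U(\varepsilon\eta)$, and it
does not depend on the choice. With $U=\widetilde\pi_\psi|_\cC$ we have
$c_U=1$. This proves Hypothesis 3.2.1 of \cite{Takase2016} in all
cases, including those of Theorems 5.2.1 and 5.3.1 there.

\begin{thm}\label{th:multiplier}
For every $\beta$ with regular reduction and every
$\psi\in Y(\psi_\beta)$, the class $c(\psi)\in H^2(\cC,\CC^\times)$ is
trivial.
\end{thm}

We regard the characters of $\cC/(\cC\cap K_{l-1})\cong H/K_{l-1}$ as
characters of $H$. The parametrization is then as follows.

\begin{thm}\label{th:main}
Let $r=2l-1\geq3$, and let $\overline\beta\in M_n(\FF)$ be regular,
with $\FF$ of any characteristic. Then
$$
 (\chi,\psi)\mapsto
 \Ind_{\cC K_{l-1}}^{G_r}\left(\chi\otimes\widetilde\pi_\psi\right)
$$
is a bijection of
$\Irr\left(\cC/(\cC\cap K_{l-1})\right)\times Y(\psi_\beta)$ onto
$\Irr(G_r\mid\psi_\beta)$.
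\end{thm}
\begin{proof}
Each $\chi\otimes\widetilde\pi_\psi$ extends $\pi_\psi$, so it lies in
$\Irr(H\mid\psi_\beta)$. In view of \eqref{eq:clifford}, we have to
show that every $\sigma\in\Irr(H\mid\psi_\beta)$ is of this form for
exactly one pair $(\chi,\psi)$.

By Theorem \ref{th:restriction} and Proposition \ref{prop:heisenberg},
we have $\sigma|_{K_{l-1}}\cong\pi_\psi$ for exactly one $\psi$, and we
may assume that $\sigma|_{K_{l-1}}=\pi_\psi$. For $g\in H$ the operator
$\widetilde\pi_\psi(g)^{-1}\sigma(g)$ commutes with
$\pi_\psi(K_{l-1})$, so it is a scalar $\chi(g)$. Then $\chi$ is a
character of $H/K_{l-1}$, and $\sigma=\chi\otimes\widetilde\pi_\psi$.
An isomorphism from $\chi\otimes\widetilde\pi_\psi$ to
$\chi'\otimes\widetilde\pi_\psi$ also commutes with
$\pi_\psi(K_{l-1})$. It is therefore a scalar, which forces
$\chi=\chi'$.
\end{proof}

\begin{rem}\rm
Stasinski and Stevens \cite[Cor.~5.1]{SS} point out that the
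extendability in Theorem \ref{th:restriction} also settles Conjecture
4.6.5 of \cite{Takase2016}, which concerns the corresponding multiplier
on $\FF[\overline\beta]^\times$. The same extendability is the result
on $GL_n$ on which Takase's later treatment of the classical groups
\cite{Takase2021} is based, so section \ref{sec:class-functions} can
serve as the input there.
\end{rem}

\end{document}
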